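\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{rem}[theor]{Remark}

\newcommand{\Aset}{\mathcal{M}_{n,d}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}

\title{A short proof that random regular digraphs\\ have corank at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A_n$ be the adjacency matrix of a uniformly chosen $d$-regular digraph on $n$ vertices.
Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef proved that, for large $d$, the rank of $A_n$
is at least $n-1$ with probability at least $1-C\ln^2 d/\ln n$.
We give a short self-contained proof, which works for all $d\geq 3$ and reduces the error
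to $Cn^{-1/10}$ when $d\leq n^{1/10}$.
It consists of a union bound for null vectors modulo a prime, followed by one random switching.
\end{abstract}

\noindent
{\small \bf AMS 2020 Classification:}
{\small primary: 60B20, 15B52, 05C80; secondary: 60C05}

\section{Introduction}

The study of singularity of discrete random matrices goes back to Koml\'os \cite{Kom}, who treated
matrices with independent entries. Costello and Vu \cite{CV} asked the corresponding question for
random regular graphs, where the entries are dependent and each row may have only a bounded number of ones.
This note concerns the directed model. Let $\Aset$ be the set of $n\times n$ matrices with entries in $\{0,1\}$
whose row and column sums all equal $d$, and let $A_n$ be uniformly distributed on $\Aset$.
Thus $A_n$ is the adjacency matrix of a random $d$-regular digraph in which loops may occur but multiple edges may not.

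Cook \cite{Cook} showed that $A_n$ is invertible with high probability when $\min(d,n-d)$ grows faster than $\ln^2 n$.
Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY-adj} extended this to degrees tending to infinity
arbitrarily slowly. In \cite{LLTTY-rank} they obtained the first result for large constant $d$, the bound \eqref{eq: main} below.
Its proof rests on a delocalization theorem for null vectors, which is established in the long paper \cite{LLTTY-str}.

Invertibility for each fixed $d\geq 3$ was then proved by Huang \cite{Huang-dir,Huang} and by M\'esz\'aros \cite{Mes};
see also \cite{NW,NP}, and \cite{HH,Lei} for recent developments.
These proofs find the asymptotics of the expected number of null vectors over a finite field.
This takes a local limit theorem or a sharp mixing estimate for the equidistributed vectors, and a
large deviation analysis for the others. They are carried out in the configuration model or for sums of permutation matrices, and
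are transferred to $\Aset$ with $d$ fixed, whereas \eqref{eq: main} is uniform in $d$.

We give an elementary proof of the theorem of \cite{LLTTY-rank}, in the following stronger form.

\begin{theor}\label{th: main}
There is a universal constant $C>0$ such that for all integers $n>d\geq 3$,
\begin{equation}\label{eq: main}
 \Prob\{\rk A_n\geq n-1\}\geq 1-C\ln^2 d/\ln n .
\end{equation}
If $d\leq n^{1/10}$, then this probability is at least $1-Cn^{-1/10}$.
\end{theor}

Let us describe the argument. We identify a matrix $A=(a_{ik})\in\Aset$ with the set of positions of its ones.
Two ones $(i,k)$ and $(j,\ell)$ of $A$ are {\it switchable} if $a_{i\ell}=a_{jk}=0$.
The {\it switching} replaces them by $(i,\ell)$ and $(j,k)$, and so produces the matrix
\begin{equation}\label{eq: switch}
 \bar A=A+(e_i-e_j)(e_\ell-e_k)^T\in\Aset ,
\end{equation}
where $e_1,\dots,e_n$ is the standard basis.
The idea of \cite{LLTTY-rank} is that most switchings raise the rank of a singular matrix, provided its
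null vectors have no large level sets. This idea works over any field, and over $\Fp$ the required
property of null vectors is easy to prove.

\begin{theor}\label{th: deloc}
There is a universal constant $C_0>0$ with the following property. Let $3\leq d\leq n^{1/10}$, and let $p$ be a prime with
$n^{1/10}<p\leq 2n^{1/10}$. Then, with probability at least $1-C_0/p$, every non-zero $x\in\Fp^n$ such that
$A_nx=0$ or $A_n^Tx=0$ satisfies
$$
 |\{k\leq n:\, x_k=\lambda\}|\leq 4n/p \quad\text{for all }\lambda\in\Fp .
$$
\end{theor}

With this approach the equidistributed null vectors never have to be counted, so no limit theorem is needed.
Apart from the sparse ones, the remaining vectors are so unlikely to be null that we can afford to lose a factor $\exp(O(n^{1/5}\ln n))$ in counting them.
This margin also pays for the passage from the configuration model to $\Aset$ when $d$ grows.

The reduction modulo $p$, the count by arrays in Lemma~\ref{l: middle}, and the bound $Z(\mu)\leq 1$ behind
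Lemma~\ref{l: gap} are due to Huang \cite[Propositions~2.1 and~3.3]{Huang-dir}.
Related entropy estimates appear in \cite{BS,Mes} and in \cite[Lemma~3.1]{Lei}; the last of these gives
equidistribution of null vectors for undirected graphs with $d$ and $p$ fixed.
Lemma~\ref{l: McKay} is a version of an estimate of McKay \cite{McKay}, and Lemma~\ref{l: sparse} is the
usual expansion argument, compare \cite{LLTTY-adj}.
What we add is the explicit deficit in Lemma~\ref{l: gap}, its use in place of \cite{LLTTY-str}, and a symmetry
argument which replaces the rank-by-rank count of \cite{LLTTY-rank}.
Beyond Stirling's estimate and Bertrand's postulate, everything we use is proved below.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and use the convention $0^0=1$.
The first lemma contains all that we need to know about the uniform measure on $\Aset$.

\begin{lemma}\label{l: McKay}
Let $n\geq 8d$. Then
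\begin{itemize}
\item[(i)] $\Prob\{E\subset A_n\}\leq (2d/n)^{|E|}$ for every $E\subset[n]^2$ with $|E|\leq nd/4$;
\item[(ii)] $1/|\Aset|\leq (nd)^{2d^2}\,(d!)^{2n}/(nd)!$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be contained in some matrix of $\Aset$, let $|E|<nd-2d^2$, and let $(i,k)\notin E$.
Suppose that $E$ has $r$ elements in row $i$ and $c$ elements in column $k$. We claim that
\begin{equation}\label{eq: one step}
 \Prob\{(i,k)\in A_n \mid E\subset A_n\}\leq \frac{(d-r)(d-c)}{nd-2d^2-|E|}.
\end{equation}
Indeed, if $A\supset E\cup\{(i,k)\}$, then at least $nd-2d^2-|E|$ ones $(j,\ell)\notin E$ of $A$ are switchable with $(i,k)$.
Each such switching gives a matrix $\bar A\supset E$ in which $(i,\ell)$ and $(j,k)$ are ones lying outside $E$.
Given $\bar A$, there are therefore at most $(d-r)(d-c)$ choices for $(j,\ell)$, and these determine $A$. Double counting gives \eqref{eq: one step}.

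For (i), add the elements of $E$ one at a time; at each step the bound in \eqref{eq: one step} is at most $d^2/(nd/2)$.
For (ii), fix $B\in\Aset$ and add $nd-2d^2$ of its ones in the same way. The denominators multiply to $(nd-2d^2)!$.
Each row and each column contributes at most $d!$ to the product of the numerators. Hence
$1/|\Aset|=\Prob\{A_n=B\}\leq (d!)^{2n}/(nd-2d^2)!$, which implies (ii).
\end{proof}

Given a prime $p$ and a probability measure $\mu$ on $\Fp$, set
$$
 H=\{z\in\Fp^d:\, z_1+\dots+z_d=0\},\qquad
 Z(\mu)=\sum_{z\in H}\ \prod_{t=1}^d\mu(z_t)^{1-1/d}.
$$

\begin{lemma}\label{l: gap}
Let $d\geq 3$ and suppose that $m:=\max_\lambda\mu(\lambda)\geq 4/p$. Then
$$
 Z(\mu)\leq 1-\frac{1-m}{4dp^2}.
$$
\end{lemma}

\begin{proof}
For $z\in H$ put $q_t=q_t(z)=\prod_{s\neq t}\mu(z_s)$. Any $d-1$ coordinates parametrize $H$, so $\sum_{z\in H}q_t=1$ for each $t$.
The inequality of arithmetic and geometric means, applied to $\sqrt{q_1q_2},\sqrt{q_1q_2},q_3,\dots,q_d$, gives
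$$
 \prod_{t=1}^d\mu(z_t)^{1-1/d}=(q_1\cdots q_d)^{1/d}\leq \frac{q_1+\dots+q_d}{d}-\frac{(\sqrt{q_1}-\sqrt{q_2})^2}{d}.
$$
Let $f=\sqrt\mu$ and $f_b(\lambda)=f(b-\lambda)$ for $b\in\Fp$. Since
$(\sqrt{q_1}-\sqrt{q_2})^2=(f(z_1)-f(z_2))^2\mu(z_3)\cdots\mu(z_d)$, summing over $H$ yields
$$
 Z(\mu)\leq 1-\frac1d\,\Exp\|f-f_Y\|_2^2,
$$
where $Y=-(X_3+\dots+X_d)$ and the $X_t$ are independent with law $\mu$.

Let $b\neq b'$ and $h=b-b'$. Steps of length $h$ visit every point of $\Fp$, so by the Cauchy--Schwarz inequality,
$$
 \sqrt p\,\|f_b-f_{b'}\|_2\geq\sum_{\lambda\in\Fp}|f(\lambda+h)-f(\lambda)|\geq\max f-\min f\geq\frac{2}{\sqrt p}-\frac1{\sqrt p}.
$$
Thus $\|f_b-f_{b'}\|_2\geq 1/p$, and at most one $b$ can satisfy $\|f-f_b\|_2<1/(2p)$.
As $d\geq 3$, the variable $Y$ takes any given value with probability at most $m$.
Therefore $\Exp\|f-f_Y\|_2^2\geq (1-m)/(4p^2)$.
\end{proof}

\section{Proof of Theorem~\ref{th: deloc}}

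In this section $d$ and $p$ are as in Theorem~\ref{th: deloc}, so that
$$
 3\leq d<p\quad\text{and}\quad (p/2)^{10}\leq n<p^{10}.
$$
By increasing $C_0$, we may assume that $p$ exceeds any given universal constant.
For $x\in\Fp^n$ let $\mu_x(\lambda)=|\{k:\,x_k=\lambda\}|/n$ and $m(x)=\max_\lambda\mu_x(\lambda)$.
We first exclude null vectors which are almost constant.

\begin{lemma}\label{l: sparse}
The probability that $A_nx=0$ for some non-zero $x\in\Fp^n$ with $m(x)>1-p^{-4}$ is at most $C_1/p$, where $C_1$ is a universal constant.
\end{lemma}

\begin{proof}
Let $x$ be such a vector, let $\lambda$ be its most frequent value, and put $S=\{k:\,x_k\neq\lambda\}$ and $s=|S|<n/p^4$.
Since $ds<n$, some row of $A_n$ has no ones in the columns of $S$. This row gives $d\lambda=0$, so $\lambda=0$ and $S\neq\emptyset$ is the support of $x$.
Consequently no row has exactly one of its ones in the columns of $S$. It follows that $s\geq 2$, and that the $ds$ ones of these columns lie in some
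set of $t=\lfloor ds/2\rfloor$ rows.

Choose $S$, the $t$ rows, and the positions of these ones. By Lemma~\ref{l: McKay}(i), the probability for a given $s$ is at most
\begin{align*}
 \binom ns\binom nt\binom td^{s}\Big(\frac{2d}{n}\Big)^{ds}
 &\leq\Big(\frac{en}{s}\Big)^s\Big(\frac{2en}{ds}\Big)^{ds/2}\Big(\frac{es}{2}\Big)^{ds}\Big(\frac{2d}{n}\Big)^{ds}\\
 &=\Big[\frac{en}{s}\Big(\frac{2e^3ds}{n}\Big)^{d/2}\Big]^s .
\end{align*}
Since $2e^3ds/n\leq 1$, we may replace the exponent $d/2$ by $3/2$. The bracket then equals
$C_2\sqrt{d^3s/n}\leq C_2/\sqrt p$, where $C_2=e(2e^3)^{3/2}$. It remains to sum over $s\geq 2$.
\end{proof}

\begin{lemma}\label{l: middle}
The probability that $A_nx=0$ for some $x\in\Fp^n$ with $4/p\leq m(x)\leq 1-p^{-4}$ is at most $1/p$.
\end{lemma}

\begin{proof}
Fix $x$ in this range, and put $\mu=\mu_x$, $n_\lambda=n\mu(\lambda)$ and $w=\prod_\lambda\mu(\lambda)^{n_\lambda}$.
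Consider the $n\times d$ arrays over $\Fp$ in which each $\lambda$ occurs exactly $dn_\lambda$ times.
Let $M$ be their number, and let $N$ be the number of those whose rows all sum to zero.

We use the configuration model \cite{Bol}. Take $d$ labelled copies of each $k\in[n]$ and place these $nd$ objects
in the cells of an $n\times d$ array, uniformly at random. Let $\tilde A$ be the matrix whose entry $(i,k)$ is the number of copies of $k$ in row $i$.
Each $B\in\Aset$ arises from $(d!)^{2n}$ of the $(nd)!$ placements, so Lemma~\ref{l: McKay}(ii) says that
$\Prob\{A_n=B\}\leq (nd)^{2d^2}\,\Prob\{\tilde A=B\}$. Replacing every copy of $k$ by $x_k$ gives a uniformly
distributed one of our $M$ arrays, and its row sums are the coordinates of $\tilde Ax$. Hence
\begin{equation}\label{eq: individual}
 \Prob\{A_nx=0\}\leq (nd)^{2d^2}\,N/M .
\end{equation}

We now need three estimates. First, a vector with independent coordinates of law $\mu$ equals any given $x'$ with $\mu_{x'}=\mu$ with probability $w$.
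So there are at most $1/w$ such vectors $x'$.

Second, Stirling's estimate gives $(u/e)^u\leq u!\leq n(u/e)^u$ for integers $0\leq u\leq nd$, because $e\sqrt{nd}\leq n$. Therefore
$$
 M=\frac{(nd)!}{\prod_\lambda (dn_\lambda)!}\geq n^{-p}\,w^{-d}.
$$

Third, give an array the weight $\prod\mu(\lambda)^{1-1/d}$, where $\lambda$ runs over its $nd$ entries.
The total weight of all arrays with rows in $H$ is $Z(\mu)^n$, and each array counted by $N$ has weight $w^{d-1}$. By Lemma~\ref{l: gap},
$$
 Nw^{d-1}\leq Z(\mu)^n\leq\exp\big(-n/(4p^7)\big).
$$

When we sum \eqref{eq: individual} over all $x'$ with $\mu_{x'}=\mu$, the powers of $w$ cancel, and we get at most
$(nd)^{2d^2}n^p\exp(-n/(4p^7))$. There are at most $n^p$ choices of $\mu$, since $0\leq n_\lambda<n$.
So the probability in the lemma is at most
$$
 (nd)^{2d^2}n^{2p}\exp\big(-n/(4p^7)\big)\leq\exp\big(50p^2\ln p-2^{-12}p^3\big)\leq 1/p
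$$
for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: deloc}]
Apply Lemmas~\ref{l: sparse} and~\ref{l: middle} to $A_n$ and to $A_n^T$, which has the same distribution.
\end{proof}

\section{Proof of Theorem~\ref{th: main}}

\begin{proof}[Proof of Theorem~\ref{th: main}]
If $d>n^{1/10}$, then $\ln^2 d/\ln n>1/10$, and \eqref{eq: main} is trivial for $C\geq 10$.
Since $n^{-1/10}\leq 10\ln^2 d/\ln n$, it is therefore enough to prove the second assertion.
Let $d\leq n^{1/10}$, and use Bertrand's postulate to choose a prime $p$ as in Theorem~\ref{th: deloc}.
Reduction modulo $p$ cannot increase the rank of an integer matrix, so from now on ranks, kernels and singularity refer to $\Fp$.

Write $A=A_n$. Given $A$, choose two of its ones, $(i,k)$ and $(j,\ell)$, uniformly and independently.
Define $\bar A$ by \eqref{eq: switch} if they are switchable, and put $\bar A=A$ otherwise.
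For distinct $B,B'\in\Aset$, the probability that $(A,\bar A)=(B,B')$ is $2/((nd)^2|\Aset|)$ if $B$ and $B'$ differ by a switching, and zero otherwise.
Hence $(A,\bar A)$ and $(\bar A,A)$ have the same distribution.

We claim that
\begin{equation}\label{eq: no gain}
 \Prob\{A\text{ is singular and }\rk\bar A\leq\rk A\}\leq (C_0+10)/p .
\end{equation}
Condition on a singular $A$ which satisfies the conclusion of Theorem~\ref{th: deloc}, and fix non-zero vectors $x,y$ with $Ax=0$ and $y^TA=0$.
By regularity, each of the pairs $(i,j)$, $(k,\ell)$, $(i,\ell)$, $(j,k)$ is uniformly distributed on $[n]^2$.
So, except with probability at most $4/p+4/p+2d/n\leq 10/p$, we have
$$
 y_i\neq y_j,\qquad x_k\neq x_\ell,\qquad a_{i\ell}=a_{jk}=0 .
$$
Suppose that these conditions hold. If $\bar Az=0$, then \eqref{eq: switch} gives
$0=y^T\bar Az=(y_i-y_j)(z_\ell-z_k)$, so $z_\ell=z_k$ and $Az=\bar Az=0$. On the other hand, $\bar Ax=(x_\ell-x_k)(e_i-e_j)\neq 0$.
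Thus $\ker\bar A$ is a proper subspace of $\ker A$, that is, $\rk\bar A>\rk A$. This proves \eqref{eq: no gain}.

Finally, if $\rk A\leq n-2$, then both $A$ and $\bar A$ are singular, because their difference has rank at most one.
According to which of the two has the larger rank, the event in \eqref{eq: no gain} occurs for $(A,\bar A)$ or for $(\bar A,A)$. Therefore
$$
 \Prob\{\rk A\leq n-2\}\leq 2(C_0+10)/p\leq 2(C_0+10)\,n^{-1/10}. \qedhere
$$
\end{proof}

\begin{rem}
The last step shows that $A$ and $\bar A$ are rarely both singular. As they have the same distribution,
this also gives $\Prob\{\det A_n=0\}\leq 1/2+O(n^{-1/10})$ for $3\leq d\leq n^{1/10}$.
Like the argument of \cite{LLTTY-rank}, it does not by itself give invertibility with high probability,
for which we refer to \cite{Huang,Mes} when $d$ is fixed.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS}
\'A. Backhausz and B. Szegedy, On large-girth regular graphs and random processes on trees,
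Random Structures Algorithms 53 (2018), 389--416.

\bibitem{Bol}
B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs,
European J. Combin. 1 (1980), 311--316.

\bibitem{Cook}
N. A. Cook, On the singularity of adjacency matrices for random regular digraphs,
Probab. Theory Related Fields 167 (2017), 143--200.

\bibitem{CV}
K. P. Costello and V. H. Vu, The rank of random graphs,
Random Structures Algorithms 33 (2008), 269--285.

\bibitem{HH}
Y. He and J. Huang, The oriented Kesten--McKay law for random regular digraphs, arXiv:2609.05297.

\bibitem{Huang-dir}
J. Huang, Invertibility of adjacency matrices for random $d$-regular directed graphs, arXiv:1806.01382.

\bibitem{Huang}
J. Huang, Invertibility of adjacency matrices for random $d$-regular graphs,
Duke Math. J. 170 (2021), 3977--4032.

\bibitem{Kom}
J. Koml\'os, On the determinant of $(0,1)$ matrices, Studia Sci. Math. Hungar. 2 (1967), 7--21.

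\bibitem{Lei}
Y. Lei, Singularity of random regular graphs, arXiv:2612.20674.

\bibitem{LLTTY-adj}
A. E. Litvak, A. Lytova, K. Tikhomirov, N. Tomczak-Jaegermann and P. Youssef,
Adjacency matrices of random digraphs: singularity and anti-concentration,
J. Math. Anal. Appl. 445 (2017), 1447--1491.

\bibitem{LLTTY-rank}
A. E. Litvak, A. Lytova, K. Tikhomirov, N. Tomczak-Jaegermann and P. Youssef,
The rank of random regular digraphs of constant degree,
J. Complexity 48 (2018), 103--110; arXiv:1801.05577.

\bibitem{LLTTY-str}
A. E. Litvak, A. Lytova, K. Tikhomirov, N. Tomczak-Jaegermann and P. Youssef,
Structure of eigenvectors of random regular digraphs,
Trans. Amer. Math. Soc. 371 (2019), 8097--8172.

\bibitem{McKay}
B. D. McKay, Subgraphs of random graphs with specified degrees, Congr. Numer. 33 (1981), 213--223.

\bibitem{Mes}
A. M\'esz\'aros, The distribution of sandpile groups of random regular graphs,
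Trans. Amer. Math. Soc. 373 (2020), 6529--6594.

\bibitem{NP}
H. H. Nguyen and A. Pan, A note on the singularity probability of random directed $d$-regular graphs, arXiv:2308.06461.

\bibitem{NW}
H. H. Nguyen and M. M. Wood, Cokernels of adjacency matrices of random $r$-regular directed graphs, preprint, 2018.

\end{thebibliography}

\end{document}
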